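\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Phase diagram of non-Hermitian Wishart ensembles]{The phase diagram of local statistics for complex and symplectic non-Hermitian Wishart ensembles}
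\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hermitian Wishart ensemble depends on its size $N$, a rectangularity parameter $\nu$ and a non-Hermiticity parameter $\tau$. Byun and Noda found its bulk and edge scaling limits for fixed $\nu$ and three choices of $\tau$, with real base points in the symplectic class. We determine the scaling limits of the complex and symplectic ensembles when $\nu$, $\tau$ and the base point depend on $N$ in an arbitrary way. Away from the hard edge, two explicit numbers select the limit. The classification includes the symplectic ensemble off the real axis, the critical window of the multi-critical point in both classes, and a weakly non-Hermitian edge at the scale $1-\tau\asymp\nu^{2/3}/N$. The proof uses no Plancherel--Rotach asymptotics. It rests on the method of moments and on a positivity property of the symplectic pre-kernel.
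\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Non-Hermitian Wishart matrices}

Let $\mathrm P$ and $\mathrm Q$ be independent $N\times(N+\nu)$ complex or quaternionic Gaussian matrices, normalised as in \cite{BN}, and let $\tau\in[0,1)$. The non-Hermitian Wishart matrix is
\[
X=\big(\sqrt{1+\tau}\,\mathrm P+\sqrt{1-\tau}\,\mathrm Q\big)\big(\sqrt{1+\tau}\,\mathrm P-\sqrt{1-\tau}\,\mathrm Q\big)^*.
\]
It interpolates between a product of two Ginibre matrices and the Laguerre unitary or symplectic ensemble. Put $m=1$ in the complex case and $m=2$ in the symplectic case. If $z_1,\dots,z_N$ are the eigenvalues of $X$ (one from each conjugate pair when $m=2$), we write
\[
n=mN,\qquad a=m\nu,\qquad u_j=\frac{n\,z_j}{1-\tau^2},\qquad w(u)=2|u|^aK_a(2|u|),
\]
where $K_a$ is the modified Bessel function. By \cite{Os04,Ak05}, the joint density of the $u_j$ with respect to $dA=d^2u/\pi$ is proportional to
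\begin{align}
&\prod_{j<l}|u_j-u_l|^2\prod_j w(u_j)e^{2\tau\re u_j} &&(m=1),\label{jpdf c}\\
&\prod_{j<l}|u_j-u_l|^2|u_j-\bar u_l|^2\prod_j|u_j-\bar u_j|^2w(u_j)e^{2\tau\re u_j} &&(m=2).\label{jpdf s}
\end{align}
We take these formulas as the definition of the ensembles for every real $a>-1$. We denote by $\bfR_{N,k}$ the $k$-point correlation function multiplied by $m^k$; the factor accounts for the conjugate eigenvalues.

The local statistics have so far been studied one regime at a time.
\begin{itemize}
\item For fixed $\nu$, the limits at the \textbf{origin} are due to Osborn \cite{Os04}, Akemann \cite{Ak05}, and Akemann, Ebke and Parra \cite{AEP22}.
\item For the \textbf{complex} ensemble at \textbf{weak} non-Hermiticity, the edge was treated in \cite{AB10} and the bulk in \cite{AB23}.
\item Byun and Noda \cite[Theorems 1.2--1.4]{BN} obtained the \textbf{bulk} and \textbf{edge} limits in both classes. They take $\nu$ fixed, and $\tau$ either fixed or with $1-\tau$ a multiple of $N^{-1}$ or $N^{-1/3}$. Their base point is macroscopically away from the origin, and is real when $m=2$.
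\item For $\nu/N\to\alpha>0$, Akemann, Byun and Kang \cite{ABK21} found the Ginibre edge kernel for the \textbf{complex} ensemble at the \textbf{multi-critical} point, where the boundary of the spectrum passes through the origin.
\item Atacan, Ayg\"un and Lee \cite{AAL26} recently treated products of induced \textbf{symplectic} Ginibre matrices at fixed base points, on and off the real axis. Their results cover $\tau=0$ with $\nu=\alpha N+O(1)$.
\end{itemize}
In the determinantal class there are also universality theorems for general potentials under regularity hypotheses; see \cite{AHM11,HW21} and, for the almost-Hermitian bulk, \cite{Am26}.

In this paper we remove the restrictions on the parameters. The quantities $\nu$, $\tau$ and the base point are arbitrary sequences, and we find the limit in every case.

\subsection{Main results}

All parameters may depend on $N$, and all limits are taken as $N\to\infty$. Let
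\[
t=\frac{2\tau}{1+\tau^2},\qquad s=\frac{1-\tau^2}{1+\tau^2},\qquad\text{so that } s^2+t^2=1.
\]
To a base point $p$ in the $u$-plane we attach $r\ge 0$, $h\in\R$, $\gamma\ge0$ and a unimodular number $\bn$ by
\begin{equation}\label{parameters}
r=r(p)=\sqrt{a^2+4|p|^2},\qquad h=r-2t\re p-s(2n+a),\qquad \gamma\,\bn=\frac{2p-tr}{\sqrt r},
\end{equation}
with $\bn=1$ if $\gamma=0$. The set $S=\{p:h\le0\}$ is an ellipse, the finite-$N$ form of the droplet of \cite{ABK21}. The vector $\bn$ is the outward normal to the level curves of $h$, and $\sqrt r$ is the microscopic length. When $r\to\infty$ we set
\[
R_{N,k}(\zeta_1,\dots,\zeta_k)=r^k\,\bfR_{N,k}\big(p+\bn\sqrt r\,\zeta_1,\dots,p+\bn\sqrt r\,\zeta_k\big).
\]
If $\im p=O(\sqrt r)$, replacing $p$ by $\re p$ changes the local coordinates by a bounded rigid motion and a dilation tending to the identity. So there is no loss in assuming that
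\begin{equation}\label{dichotomy}
\text{either } p\in\R \text{ for all } N,\qquad\text{or}\qquad |\im p|/\sqrt r\to\infty.
\end{equation}

We distinguish three regimes.
\begin{itemize}
\item[(A)] \textbf{Bulk or exterior.} $h/(1+\gamma)\to-\infty$ or $+\infty$. We put $\sigma=\infty$ or $\sigma=0$, respectively.
\item[(B)] \textbf{Strip.} $\gamma\to0$ and $h\to h_0\in\R$. We put $\sigma=\sqrt{2\max(-h_0,0)}$.
\item[(C)] \textbf{Edge.} $\gamma\to g\in(0,\infty]$ and $-h/(2\gamma)\to d\in\R$.
\end{itemize}
In (A) and (B) define
\begin{equation}\label{kernels AB}
\cK(\zeta,\eta)=\int_{-\sigma}^{\sigma}e^{-\xi^2/2+i\xi(\zeta-\eta)}\frac{d\xi}{\sqrt{2\pi}},\qquad
\kappa(\zeta,\eta)=\int_{-\sigma}^{\sigma}e^{-\xi^2/2}\,\frac{\sin\xi(\zeta-\eta)}{\xi}\frac{d\xi}{\sqrt{2\pi}}.
\end{equation}
In (C) let
\begin{equation}\label{varphi}
\varphi(\zeta)=(2\pi)^{-3/4}\int_\R\exp\Big(i\xi\zeta-\frac{\xi^2}4+\frac{i\xi^3}{12g}\Big)d\xi,\qquad \Phi(\zeta)=\int_0^\infty\varphi(\zeta+x)\,dx.
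\end{equation}
Explicitly, $\varphi(\zeta)=(2/\pi)^{1/4}e^{-\zeta^2}$ if $g=\infty$, and
\[
\varphi(\zeta)=(2\pi)^{1/4}c\,e^{g\zeta+g^2/6}\Ai\big(c\zeta+c^4/16\big),\qquad c=(4g)^{1/3},
\]
if $g<\infty$. We then define
\begin{equation}\label{kernels C}
\begin{split}
\cK(\zeta,\eta)&=\int_{-\infty}^d\varphi(\zeta-x)\varphi(\eta-x)\,dx,\\
\kappa(\zeta,\eta)&=\frac12\int_{-\infty}^d\big[\varphi(\zeta-x)\Phi(\eta-x)-\Phi(\zeta-x)\varphi(\eta-x)\big]dx.
\end{split}
\end{equation}
Finally, put $w_0(\zeta)=e^{-2(\im\zeta)^2}$ and abbreviate
\begin{align*}
\mathsf D_k[\cK,w]&=\prod_{j=1}^kw(\zeta_j)\,\det\big[\cK(\zeta_j,\bar\zeta_l)\big]_{j,l=1}^k,\\
\mathsf P_k[\kappa,w]&=\prod_{j=1}^k(\bar\zeta_j-\zeta_j)w(\zeta_j)\,\Pf\begin{bmatrix}\kappa(\zeta_j,\zeta_l)&\kappa(\zeta_j,\bar\zeta_l)\\ \kappa(\bar\zeta_j,\zeta_l)&\kappa(\bar\zeta_j,\bar\zeta_l)\end{bmatrix}_{j,l=1}^k.
\end{align*}

\begin{thm}[\textbf{Scaling limits at regular points}]\label{Thm_regular}
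Let $\nu>-1/m$, $\tau\in[0,1)$ and $p\in\C$ be arbitrary sequences such that $r\to\infty$. Assume \eqref{dichotomy} and one of \textup{(A)}, \textup{(B)}, \textup{(C)}. Then for every $k$ the following limits hold locally uniformly in $\C^k$.
\begin{itemize}
\item[(i)] \textbf{\textup{(Complex ensemble)}} $R_{N,k}\to\mathsf D_k[\cK,w_0]$.
\item[(ii)] \textbf{\textup{(Symplectic ensemble)}} If $p\in\R$, then $R_{N,k}\to\mathsf P_k[\kappa,w_0]$. If $|\im p|/\sqrt r\to\infty$, however slowly, then $R_{N,k}\to\mathsf D_k[\cK,w_0]$.
\end{itemize}
\end{thm}

The limiting processes themselves are known. The cases $\sigma=\infty$ and $g=\infty$ are the Ginibre bulk and edge \cite{FH99,Kan02,ABK22}. Finite $\sigma>0$ gives the weakly non-Hermitian bulk \cite{FKS97,Kan02}, and finite $g$ the weakly non-Hermitian edge \cite{Be10,AB10,AP14,BES23}.

If $r$ stays bounded, then $a$ and $p$ are bounded and no rescaling is needed. For this case let
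\[
E(x)=\sum_{j\ge0}\frac{x^j}{j!\,\Gamma(j+a+1)},\qquad \chi(x,u)=x^{(a-1)/2}e^{u-x/2}E(-xu),
\]
and for $\lambda\in[0,\infty]$ define
\begin{equation}\label{kernels O}
\begin{split}
\cK^{\rm o}(u,v)&=\int_0^\lambda x\,\chi(x,u)\chi(x,v)\,dx,\\
\kappa^{\rm o}(u,v)&=\frac14\iint_{0<y<x<\lambda}\big[\chi(y,u)\chi(x,v)-\chi(x,u)\chi(y,v)\big]dy\,dx.
\end{split}
\end{equation}

\begin{thm}[\textbf{Scaling limits at the hard edge}]\label{Thm_origin}
Suppose that $a\to a_0\in(-1,\infty)$ and $n(1-\tau^2)\to\lambda\in[0,\infty]$. Then the following limits hold locally uniformly in $(\C\setminus\{0\})^k$, with $w,\cK^{\rm o},\kappa^{\rm o}$ evaluated at $a_0$.
\begin{itemize}
\item[(i)] \textbf{\textup{(Complex ensemble)}} $\bfR_{N,k}\to\mathsf D_k[\cK^{\rm o},w]$.
\item[(ii)] \textbf{\textup{(Symplectic ensemble)}} $\bfR_{N,k}\to\mathsf P_k[\kappa^{\rm o},w]$.
\end{itemize}
\end{thm}

For fixed $\nu$, and with $\tau$ fixed or $\lambda$ finite, this is the content of \cite{Os04,Ak05,AEP22}. We need the stated generality, in particular $\tau\to1$ with $\lambda=\infty$, to close the classification.

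\begin{cor}[\textbf{The list is complete}]\label{Cor_complete}
Every sequence $(\nu,\tau,p)$ with $\inf_N a>-1$ has a subsequence along which one of the following holds:
\begin{itemize}
\item $r\to\infty$, and Theorem~\ref{Thm_regular} applies at $p$ or at a real point within distance $O(\sqrt r)$ of $p$;
\item $p$ is bounded, and Theorem~\ref{Thm_origin} applies.
\end{itemize}
\end{cor}

Indeed, pass to a subsequence along which $r$ converges in $[0,\infty]$. If the limit is infinite, arrange \eqref{dichotomy} and let $\gamma$ and $h/(1+\gamma)$ converge in the extended reals. This gives (A), (B) or (C). If the limit is finite, let $a$ and $n(1-\tau^2)$ converge. The hypothesis on $a$ is used only in this last case, and is automatic for the matrix model.

The next statement evaluates the parameters in the main examples. We write $\lambda_\pm=(\sqrt{1+\alpha}\pm1)^2$, and $c>0$ is a constant.

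\begin{cor}[\textbf{Explicit regimes}]\label{Cor_explicit}
In both symmetry classes, Theorem~\ref{Thm_regular} applies with the following parameters.
\begin{itemize}
\item[(a)] Let $\tau$ be fixed, $\nu/N\to\alpha\in[0,\infty)$ and $p=nz/(1-\tau^2)$. If $z\neq0$ is a fixed interior point of the limiting spectrum, real or not, then $\sigma=\infty$.
\item[(b)] Let $N(1-\tau)^3\to\infty$ and let $\nu$ be arbitrary. At any points $p\in\partial S$ satisfying \eqref{dichotomy} we have $g=\infty$ and $d=0$.
\item[(c)] Let $1-\tau\sim c^2/N$, $\nu/N\to\alpha\in[0,\infty)$ and $p=nz/(1-\tau^2)$ with $z\in(\lambda_-,\lambda_+)$ fixed. Then $\sigma^2=mc^2(\lambda_+-z)(z-\lambda_-)/z$.
\item[(d)] Let $1-\tau\sim c^2N^{-1/3}$ and $\nu/N\to\alpha\in[0,\infty)$. At the right vertex of $S$, and at the left vertex if $\alpha>0$, we have $d=0$ and $g=2c^3\sqrt{m(1+\alpha)/\lambda_\pm}$, respectively.
\item[(e)] Let $\nu\to\infty$, $\nu=o(N)$ and $1-\tau\sim c^2a^{2/3}/n$. At the left vertex of $S$ we have $d=0$ and $g=4c^3$.
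\item[(f)] Let $\nu\to\infty$ at any rate, let $p=0$, and suppose that
\[
\frac{n-\tau^2(n+a)}{2\tau\sqrt a}\to d\in\R.
\]
Then \textup{(C)} holds with this $d$ and with $g=\infty$.
\end{itemize}
\end{cor}

For fixed $\nu$, parts (a)--(d) give \cite[Theorems 1.2--1.4]{BN}, whose local coordinate is $\zeta/\sqrt m$. Part (d) with $\alpha>0$ confirms an expectation stated in \cite[Section 1]{ABK21} in terms of the Dirac matrix. Part (f) describes the whole window around the multi-critical value $\tau=(1+\nu/N)^{-1/2}$. The local theorem of \cite{ABK21} is the case $m=1$, $\nu\sim\alpha N$ with $\tau$ critical. Table~\ref{Table} summarises the comparison.

\begin{table}[ht]
\centering
{\small\def\arraystretch{1.4}
\begin{tabular}{|l|l|l|}
\hline
Regime & Complex ensemble & Symplectic ensemble\\ \hline
$\nu$ fixed, origin & \cite{Os04} & \cite{Ak05,AEP22}\\ \hline
$\nu$ fixed, bulk and edge & \cite{AB10,AB23,BN} & \cite{BN} (real axis)\\ \hline
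$\nu\sim\alpha N$ & \cite{ABK21} (origin) & \cite{AAL26} ($\tau=0$)\\ \hline
arbitrary $\nu,\tau,p$ & Theorems \ref{Thm_regular}, \ref{Thm_origin} & Theorems \ref{Thm_regular}, \ref{Thm_origin}\\ \hline
\end{tabular}}
\medskip
\caption{The closest earlier results on local statistics of non-Hermitian Wishart ensembles, and the range covered here.}\label{Table}
\end{table}

\begin{rem}[Method]
The complex kernel is a spectral projection of a differential operator whose local form can be computed uniformly in all parameters. Bornemann \cite{Bo16} used this point of view for Hermitian ensembles. For the symplectic ensemble we start from the differential equation of \cite{BN}. That equation is singularly perturbed, and its limit contains an unknown constant of integration. We handle the perturbation by a uniform overcrowding bound in the spirit of Thoma \cite{Th24}. We then show that positivity leaves only one possible value for the constant.
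\end{rem}

\begin{rem}[Scope]
The argument uses compactness and gives no rate of convergence. It concerns the planar scale, as in \cite{BN}. Regime (B) with $h_0=0$, and the case $\lambda=0$, include spectra that are too thin to be seen on this scale. The limit is then zero, and we do not study the one-dimensional statistics that live on a longer scale.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Sec_prelim} recalls the integrable structure and derives the local form of the relevant operators. Section~\ref{Sec_ODE} contains the differential equations and the a priori bound. Theorem~\ref{Thm_regular} and Corollary~\ref{Cor_explicit} are proved in Section~\ref{Sec_regular}, and Theorem~\ref{Thm_origin} in Section~\ref{Sec_origin}.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Planar Laguerre functions}

In terms of the Laguerre polynomials $L_j^{(a)}$, let
\[
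\phi_j(u)=(1-\tau^2)^{\frac{a+1}2}\sqrt{\frac{j!}{\Gamma(j+a+1)}}\,(-\tau)^jL_j^{(a)}\Big(\frac{1-\tau^2}{\tau}u\Big)e^{\tau u},
\]
defined by continuity at $\tau=0$. These functions are orthonormal in $L^2(w\,dA)$; see \cite{Os04,Ak05} or \cite[Section 2.1]{BN}. They span the Barut--Girardello space, cf.\ \cite{AE15}. The Hardy--Hille formula \cite[(18.18.27)]{NIST} reads
\begin{equation}\label{HH}
\sum_{j\ge0}\phi_j(u)\phi_j(v)=E(uv),
\end{equation}
with locally uniform convergence. Put $b_j=\sqrt{j(j+a)}$ and
\[
\cL=u\partial_u^2+(a+1)\partial_u,\qquad \cD=\cL-u,\qquad \cH=2u\partial_u+a+1-t(\cL+u)-s(2n+a).
\]

\begin{lem}\label{Lem_rec}
For $j\ge0$ we have
\begin{align}
\cH\phi_j&=2s\big(j-n+\tfrac12\big)\phi_j,\label{eigen}\\
(1-\tau^2)\,u\phi_j&=b_{j+1}\phi_{j+1}+\tau(2j+a+1)\phi_j+\tau^2b_j\phi_{j-1},\label{rec u}\\
(1-\tau^2)\,\cL\phi_j&=\tau^2b_{j+1}\phi_{j+1}+\tau(2j+a+1)\phi_j+b_j\phi_{j-1}.\label{rec L}
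\end{align}
In particular, $\cD\phi_j=b_j\phi_{j-1}-b_{j+1}\phi_{j+1}$.
\end{lem}

\begin{proof}
By continuity we may assume $\tau>0$. The first two identities are the Laguerre differential equation and the three-term recurrence. The rule $x\partial_xL_j^{(a)}=jL_j^{(a)}-(j+a)L_{j-1}^{(a)}$ becomes $u\phi_j'=(\tau u+j)\phi_j+\tau b_j\phi_{j-1}$. Inserting this in \eqref{eigen} gives
\[
\cL\phi_j=\tau^2u\phi_j+\tau(2j+a+1)\phi_j+(1+\tau^2)b_j\phi_{j-1},
\]
and \eqref{rec L} follows from \eqref{rec u}.
\end{proof}

For even $n$ let $\sM=(\sM_{jl})_{0\le j,l<n}$ be the skew-symmetric matrix with non-zero entries $\sM_{j-1,j}=-\sM_{j,j-1}=b_j$. The non-zero entries of its inverse are
\begin{equation}\label{M inverse}
(\sM^{-1})_{2i+1,2l}=-(\sM^{-1})_{2l,2i+1}=\frac{b_{2l+2}b_{2l+4}\cdots b_{2i}}{b_{2l+1}b_{2l+3}\cdots b_{2i+1}},\qquad 0\le l\le i<n/2.
\end{equation}
Define
\[
\cK_n(u,v)=\sum_{j<n}\phi_j(u)\phi_j(v),\qquad \varkappa_n(u,v)=\sum_{j,l<n}(\sM^{-1})_{jl}\,\phi_j(u)\phi_l(v).
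\]
By \eqref{rec u}, the skew product $\int(\bar u-u)(\phi_l\bar\phi_j-\bar\phi_l\phi_j)\,w\,dA$ equals $2\sM_{jl}$. The standard determinantal and Pfaffian formulas (see \cite{Kan02} and \cite[Proposition 2.1]{BN}) therefore take the form
\begin{equation}\label{det pf}
\bfR_{N,k}=\mathsf D_k[\cK_n,w]\quad(m=1),\qquad\qquad \bfR_{N,k}=\mathsf P_k[\varkappa_n,w]\quad(m=2).
\end{equation}
Here the factor $2$ in the skew product is matched by the factor $m^k$ in our definition of $\bfR_{N,k}$.

\subsection{Uniform local asymptotics}

We use the local coordinates and the gauge factor
\[
u=p+\bn\sqrt r\,\zeta,\qquad v=p+\bn\sqrt r\,\eta,\qquad e(\zeta)=\frac{E(u\bar p)}{\sqrt{E(|p|^2)}}\,e^{\zeta^2/2}.
\]
For a function $f$ of two variables we write
\[
\widehat f(\zeta,\bar\eta)=\frac{f(u,\bar v)}{e(\zeta)\overline{e(\eta)}}.
\]
For a differential operator $\mathcal A$ in $u$ we write $\widehat{\mathcal A}=e^{-1}\mathcal Ae$, regarded as an operator in $\zeta$, and $\partial=\partial_\zeta$. In operator identities, $O(\epsilon)$ denotes a differential operator of order at most two whose coefficients are holomorphic and $O(\epsilon)$ on compact sets.

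\begin{lem}\label{Lem_local}
As $r\to\infty$, uniformly in all other parameters and locally uniformly in $\zeta,\eta$,
\begin{equation}\label{local kernel}
\frac{E(u\bar v)}{e(\zeta)\overline{e(\eta)}}\to e^{-(\zeta-\bar\eta)^2/2},\qquad r\,w(u)|e(\zeta)|^2\to w_0(\zeta).
\end{equation}
Moreover,
\begin{equation}\label{local op}
\widehat\cL=\bar p+\bar\bn\sqrt r\,(\partial+\zeta)+O(1),\qquad \widehat\cH=h+\gamma(2\zeta+\partial)+\mathcal Q,\qquad \mathcal Q=O(1).
\end{equation}
If in addition $p\in\R$, $2p/r\to1$ and $t\to1$, then $\mathcal Q=-\frac12\partial^2+o(1)$.
\end{lem}

\begin{proof}
We have $E(x)=E(0)\prod_l(1+x/x_l)$, where the $2\sqrt{x_l}$ are the positive zeros of the Bessel function $J_a$, and $2\sqrt{x_l}>\max(a,0)$ \cite[\S10.21]{NIST}. Let
\[
Y(x)=a+2x\frac{E'(x)}{E(x)}=a+2\sum_l\frac{x}{x+x_l},\qquad x_0=|p|^2.
\]
The equation $xE''+(a+1)E'=E$ gives
\begin{equation}\label{Riccati}
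Y^2+2xY'=a^2+4x.
\end{equation}
Since $Y'(x_0)>0$, we get $a\le Y(x_0)\le r$. Hence $\sum_l(x_0+x_l)^{-1}\le2/(r+a)$; when $x_0=0$ this holds because the sum equals $1/(a+1)$.

We also have $x_0+x_l\ge(r^2-1)/4$. So on the disc $|x-x_0|\le r^2/10$ we have $|x+x_l|\ge(x_0+x_l)/2$ for large $r$, and
\[
|Y'(x)|\le8\sum_l(x_0+x_l)^{-1}=O(1/r).
\]
By \eqref{Riccati}, $Y=\sqrt{a^2+4x}+O(1)$ on this disc, the sign of the root being fixed by $Y(x_0)>-1$. Cauchy's estimate, followed by a second use of \eqref{Riccati}, gives on the disc of half the radius
\begin{equation}\label{Y}
Y'=\frac2{\sqrt{a^2+4x}}+O(r^{-2}),\qquad Y=\sqrt{a^2+4x}-\frac{2x}{a^2+4x}+O(r^{-1}).
\end{equation}

For bounded $\zeta,\eta$ we have $u\bar v=x_0+O(r^{3/2})$, so
\[
\partial_u\partial_{\bar v}\log E(u\bar v)=\tfrac12Y'(u\bar v)=r^{-1}\big(1+O(r^{-1/2})\big).
\]
Integrating from $p$ and from $\bar p$ gives the first limit in \eqref{local kernel}. Next,
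\[
r(u)\,w(u)E(|u|^2)=2r(u)\,I_a(2|u|)K_a(2|u|)\to1\qquad\text{as } r(u)\to\infty.
\]
This follows from the uniform expansions \cite[(10.41.3), (10.41.4)]{NIST} along sequences with $a\to\infty$, and from \cite[(10.40.1), (10.40.2)]{NIST} along sequences with $a$ bounded. Since $r(u)/r\to1$, the second limit follows from the first.

Since $\cL E(u\bar p)=\bar pE(u\bar p)$, conjugation by $E(u\bar p)$ acts exactly as
\[
\cL\mapsto\bar p+(Y+1)\partial_u+u\partial_u^2,\qquad 2u\partial_u+a+1\mapsto Y+1+2u\partial_u,
\]
where $Y=Y(u\bar p)$. Write $z=\bn\zeta$ and $q=2p/r$, so that $|q|\le1$. By \eqref{Y},
\[
Y=r+\sqrt r\,\bar qz-\tfrac12\bar q^2z^2-\tfrac12|q|^2+O(r^{-1/2}).
\]
Up to errors $O(r^{-1/2})$ we obtain
\begin{align*}
\cL&\mapsto\bar p+\sqrt r\,\partial_z+\bar qz\partial_z+\tfrac q2\partial_z^2,\\
\cH&\mapsto h+\sqrt r\big((\bar q-t)z+(q-t)\partial_z\big)\\
&\qquad+\Big[1-\tfrac12|q|^2-\tfrac12\bar q^2z^2+(2-t\bar q)z\partial_z-\tfrac{tq}2\partial_z^2\Big].
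\end{align*}
The term with $\sqrt r$ in $\cH$ equals $\gamma(\zeta+\partial)$, because $\sqrt r(q-t)=\gamma\bn$. The bracket is $O(1)$, and at $q=t=1$ it equals $-\frac12(\partial_z-z)^2$. For real $p$ we have $\bn=\pm1$, so this is $-\frac12(\partial-\zeta)^2$. Finally, conjugation by $e^{\zeta^2/2}$ replaces $\partial$ by $\partial+\zeta$.
\end{proof}

\section{Differential equations and bounds for the pre-kernel}\label{Sec_ODE}

Throughout this section $m=2$.

\subsection{Differential equations}

The first identity below is \cite[Theorem 1.1 (ii)]{BN} in our gauge. We include a short proof.

\begin{prop}\label{Prop_ODE}
There is an entire function $\psi$ such that $T_n(u,v)=b_n\phi_n(u)\psi(v)$ satisfies
\begin{gather}
\cD_u\varkappa_n=\cK_n-T_n,\qquad \cH_uT_n=s\,T_n,\label{ODE1}\\
-(1+\tau^2)\,\cD_vT_n=(u-\cL_v)\cK_n+\tau^2(v-\cL_u)\cK_n.\label{ODE2}
\end{gather}
\end{prop}

\begin{proof}
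Let $\psi=\sum_l(\sM^{-1})_{n-1,l}\phi_l$. For $j<n$, Lemma~\ref{Lem_rec} gives
\[
\cD\phi_j=\sum_{i<n}\sM_{ij}\phi_i-\delta_{j,n-1}b_n\phi_n.
\]
Together with \eqref{eigen} this proves \eqref{ODE1}. As $\sM^{-1}$ is skew-symmetric, it also gives $\cD\psi=-\phi_{n-1}$. Thus $-\cD_vT_n=F$, where $F(u,v)=b_n\phi_n(u)\phi_{n-1}(v)$. By \eqref{rec u} and \eqref{rec L}, the sum defining $(u-\cL_v)\cK_n$ telescopes:
\[
(1-\tau^2)(u-\cL_v)\cK_n=F(u,v)-\tau^2F(v,u).
\]
Adding $\tau^2$ times the same identity with $u$ and $v$ exchanged proves \eqref{ODE2}.
\end{proof}

\subsection{Positivity and an a priori bound}

Let $B_n(u,v)=\varkappa_n(u,v)/(u-v)$. By \eqref{det pf},
\begin{equation}\label{R1}
\bfR_{N,1}(u)=4(\im u)^2w(u)B_n(u,\bar u).
\end{equation}
Compare this with the definition of $\bfR_{N,1}$ as an integral of \eqref{jpdf s}, and polarise. The result is the known representation (cf.\ \cite{ABa07})
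\begin{equation}\label{PD}
B_n(u,v)=c_N\,\E\big[G(u)G(v)\big],\qquad G(u)=e^{\tau u}\prod_{j=1}^{N-1}(u-u_j)(u-\bar u_j),
\end{equation}
where $c_N>0$ and the expectation refers to the ensemble with $N-1$ points and the same $a,\tau$. As $G$ is real on $\R$, the kernel $B_n(u,\bar v)$ is positive semi-definite, and
\begin{equation}\label{CS}
|B_n(u,v)|^2\le B_n(u,\bar u)\,B_n(v,\bar v).
\end{equation}

\begin{prop}\label{Prop_bound}
For every sufficiently large $r_0$ there is $C=C(r_0)$ such that, for all $N\ge1$, $a>-1$, $\tau\in[0,1)$ and $p\in\C$,
\[
B_n(p,\bar p)\le\frac{C}{r\,\big(r+(\im p)^2\big)\,w(p)}\quad\text{if } r\ge r_0,\qquad\quad B_n(p,\bar p)\le C\quad\text{if } r<r_0.
\]
\end{prop}

\begin{proof}
Let $\rho=\sqrt{1+r(p)}$, $\Theta=\rho+|\im p|$ and
\[
\D_p=\{|u-p|<\rho\},\qquad \mathbb A_p=\{4\rho<|u-p|<5\rho\}.
\]
We write $y=\im u$. Constants depend only on $r_0$.

\smallskip
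\emph{Step 1: a mean value inequality.} Let $G$ be holomorphic in $|u-p|<5\rho$. Since $|G|^{1/2}$ is subharmonic, Poisson's formula and H\"older's inequality give
\[
\sup_{\D_p}|G|^{1/2}\le\frac C{\rho^2}\int_{\mathbb A_p}|G|^{1/2}dA\le\frac C{\rho^2}\Big(\int_{\mathbb A_p}|G|^2y^2dA\Big)^{1/4}\Big(\int_{\mathbb A_p}|y|^{-2/3}dA\Big)^{3/4}.
\]
The last integral is at most $C\rho^2\Theta^{-2/3}$. Hence
\[
\rho^2\Theta^2\sup_{\D_p}|G|^2\le C\int_{\mathbb A_p}|G|^2y^2dA.
\]

On $|u-p|<5\rho$ there is a holomorphic function $f_p$ with
\[
|f_p|^2\le Cw,\qquad y^2w\le C\Theta^2|f_p|^2.
\]
If $r\ge r_0$, take $f_p=r^{-1/2}/e$; by \eqref{local kernel} we then have $|f_p|^2\asymp w$. If $r<r_0$, take $f_p=1$. This works because, uniformly for $a\in[-1,r_0]$, the weight $w$ is locally bounded below and $|u|^2w$ is locally bounded above. Applying the previous inequality to $f_pG$, we get
\begin{equation}\label{mean}
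\int_{\D_p}|G|^2y^2w\,dA\le C\rho^2\Theta^2\sup_{\D_p}|f_pG|^2\le C'\int_{\mathbb A_p}|G|^2y^2w\,dA.
\end{equation}

\smallskip
\emph{Step 2: overcrowding.} Let $X_p$ be the number of points $u_j$ in $\D_p$, and let $X_*=\sup_p\E X_p$, so that $X_*\le N$. The function $\rho^2$ is $2$-Lipschitz in $p$ and at least $1$. Therefore $\rho(p')\ge\rho(p)/20$ for $p'\in\mathbb A_p$, and $\mathbb A_p$ is covered by a bounded number of discs $\D_{p'}$. Thus
\begin{equation}\label{cover}
N\,\mathbb P(u_1\in\mathbb A_p)\le CX_*.
\end{equation}

Condition on $u_2,\dots,u_N$, and suppose that $l$ of them, say $v_1,\dots,v_l$, lie in $\D_p$. The conditional density of $u_1$ has the form $|G(u)|^2y^2w(u)\prod_{i\le l}|u-v_i|^2$ with $G$ entire. We have $|u-v_i|\le2\rho$ on $\D_p$ and $|u-v_i|\ge3\rho$ on $\mathbb A_p$. By \eqref{mean}, the conditional probability of $u_1\in\D_p$ is at most $C(4/9)^l$ times that of $u_1\in\mathbb A_p$. By exchangeability and \eqref{cover},
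\[
\E\big[X_p\mathbf 1_{X_p>l}\big]\le C(4/9)^l\,N\,\mathbb P(u_1\in\mathbb A_p)\le C''(4/9)^lX_*.
\]
It follows that $X_*\le l+C''(4/9)^lX_*$. Choosing $l$ with $C''(4/9)^l\le1/2$ gives $X_*\le2l$.

\smallskip
\emph{Step 3.} Apply the second inequality in \eqref{mean} to the random function $G$ in \eqref{PD} and take expectations. By \eqref{R1} and \eqref{cover},
\[
\rho^2\Theta^2|f_p(p)|^2B_n(p,\bar p)\le C\int_{\mathbb A_p}\bfR_{N,1}\,dA\le C.\qedhere
\]
\end{proof}

In local coordinates, Proposition~\ref{Prop_bound} and \eqref{local kernel} show that, as $r\to\infty$,
\begin{equation}\label{B local}
B_n(u,\bar u)=O\Big(\frac{|e(\zeta)|^2}{r+(\im p)^2}\Big)\qquad\text{locally uniformly in }\zeta.
\end{equation}

\section{Scaling limits at regular points}\label{Sec_regular}

We work under the hypotheses of Theorem~\ref{Thm_regular}.

\subsection{Proof of Theorem~\ref{Thm_regular} (i)}

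Put $\Lambda=|h|$, $1$ or $2\gamma$ in the regimes (A), (B) or (C), respectively.

\begin{lem}\label{Lem_H}
We have $s/\Lambda\to0$ and $\widehat\cH/\Lambda=\mathsf H+o(1)$, where
\[
\mathsf H=\begin{cases}
-1\ \text{ if } \sigma=\infty,\quad +1\ \text{ if }\sigma=0&\text{in \textup{(A)}},\\
h_0-\frac12\partial^2&\text{in \textup{(B)}},\\
\zeta-d+\frac12\partial-\frac1{4g}\partial^2&\text{in \textup{(C)}}.
\end{cases}
\]
\end{lem}

\begin{proof}
In (A), and in (C) with $g=\infty$, we have $\Lambda\to\infty$ and the claim follows from \eqref{local op}. In the remaining cases $h$ and $\gamma$ are bounded. Since $\gamma\ge2|\im p|/\sqrt r$, assumption \eqref{dichotomy} forces $p\in\R$. Also $q=2p/r=t+O(r^{-1/2})$. By Lemma~\ref{Lem_local}, it remains to show that $t\to1$.

The definitions \eqref{parameters} give
\[
h=\frac r2\Big[(q-t)^2+\big(\sqrt{1-q^2}-s\big)^2\Big]-2sn+s(|a|-a).
\]
If $t$ stayed away from $1$ along a subsequence, the first term would be bounded. The last term is at most $2$, so $h\to-\infty$ along that subsequence. This is a contradiction.
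\end{proof}

\begin{prop}\label{Prop_K}
For $m=1$ and for $m=2$ we have $\widehat\cK_n\to\cK$ locally uniformly.
\end{prop}

\begin{proof}
Fix $\zeta$ and consider the positive measure
\[
\mu_N=\sum_{j\ge0}\frac{|\phi_j(u)|^2}{|e(\zeta)|^2}\,\delta_{2s(j-n+1/2)/\Lambda}.
\]
Then $\widehat\cK_n(\zeta,\bar\zeta)=\mu_N((-\infty,0))$. By \eqref{HH} and \eqref{eigen}, the $l$-th moment of $\mu_N$ is obtained by applying $(\widehat\cH/\Lambda)^l$ to $E(u\bar v)/(e(\zeta)\overline{e(\eta)})$ and setting $\eta=\zeta$. By Lemmas~\ref{Lem_local} and~\ref{Lem_H} and Cauchy's estimates, this moment converges to
\begin{equation}\label{moments}
\mathsf H^l\,e^{-(\zeta-\bar\eta)^2/2}\big|_{\eta=\zeta}.
\end{equation}

We now expand the Gaussian in eigenfunctions of $\mathsf H$. By \eqref{varphi} and Parseval's identity,
\[
e^{-(\zeta-\bar\eta)^2/2}=\int_\R e^{-\xi^2/2+i\xi(\zeta-\bar\eta)}\frac{d\xi}{\sqrt{2\pi}}=\int_\R\varphi(\zeta-x)\varphi(\bar\eta-x)\,dx.
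\]
In (B) we have $\mathsf He^{i\xi\zeta}=(h_0+\xi^2/2)e^{i\xi\zeta}$. In (C), an integration by parts in \eqref{varphi} gives $\mathsf H\varphi(\cdot-x)=(x-d)\varphi(\cdot-x)$. So \eqref{moments} is the $l$-th moment of the following measure $\mu$:
\begin{itemize}
\item in (A), the mass $e^{2(\im\zeta)^2}$ placed at the point $\mathsf H=\mp1$;
\item in (B), the image of $(2\pi)^{-1/2}e^{-\xi^2/2-2\xi\im\zeta}d\xi$ under $\xi\mapsto h_0+\xi^2/2$;
\item in (C), the image of $|\varphi(\zeta-x)|^2dx$ under $x\mapsto x-d$.
\end{itemize}
Each of these measures has exponentially decaying tails and no atom at $0$. By the method of moments,
\[
\widehat\cK_n(\zeta,\bar\zeta)\to\mu((-\infty,0))=\cK(\zeta,\bar\zeta).
\]

By \eqref{HH}, \eqref{local kernel} and the Cauchy--Schwarz inequality, the functions $\widehat\cK_n$ are locally bounded. A function holomorphic in $(\zeta,\bar\eta)$ is determined by its values at $\eta=\zeta$, so Montel's theorem completes the proof.
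\end{proof}

For $m=1$, \eqref{det pf} gives $R_{N,k}=\mathsf D_k[\widehat\cK_n,\,rw|e|^2]$. Theorem~\ref{Thm_regular} (i) follows from Proposition~\ref{Prop_K} and \eqref{local kernel}. \qed

\subsection{Proof of Theorem~\ref{Thm_regular} (ii), away from the real axis}

Assume that $\epsilon=\sqrt r/|\im p|\to0$, and put $\kappa_N=(\bar p-p)\widehat\varkappa_n$. By \eqref{CS} and \eqref{B local}, $\kappa_N$ is locally bounded, and
\begin{equation}\label{diag blocks}
(\bar p-p)\,\frac{\varkappa_n(u,v)}{e(\zeta)e(\eta)}=O(\epsilon),
\end{equation}
since $u-v=O(\sqrt r)$.

By \eqref{local op}, $\widehat\cD=(\bar p-p)(1+O(\epsilon))$. Hence \eqref{ODE1} gives
\[
\kappa_N=\widehat\cK_n-\widehat T_n+O(\epsilon),
\]
and in particular $\widehat T_n$ is locally bounded.

Now evaluate \eqref{ODE2} at $(u,\bar v)$. Operators in the second variable have the conjugate local expansions. Thus $u$ and $\cL_{\bar v}$ both act as $p+O(\sqrt r)$, while $\bar v$ and $\cL_u$ both act as $\bar p+O(\sqrt r)$. After division by $e(\zeta)\overline{e(\eta)}$, the right side of \eqref{ODE2} is therefore $O(\sqrt r)$, and the left side is $(1+\tau^2)(\bar p-p)\widehat T_n+O(\sqrt r)$. It follows that $\widehat T_n=O(\epsilon)$, so $\kappa_N\to\cK$ by Proposition~\ref{Prop_K}.

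In \eqref{det pf}, extract the factors $e(\zeta_j)$ and $\overline{e(\zeta_j)}$ from the rows and columns of the Pfaffian, and use $(\bar u_j-u_j)/(\bar p-p)\to1$. By \eqref{diag blocks},
\[
R_{N,k}\to\prod_jw_0(\zeta_j)\,\Pf\begin{bmatrix}0&\cK(\zeta_j,\bar\zeta_l)\\-\cK(\zeta_l,\bar\zeta_j)&0\end{bmatrix}_{j,l=1}^k=\mathsf D_k[\cK,w_0].\qquad\qed
\]

\subsection{Proof of Theorem~\ref{Thm_regular} (ii), on the real axis}

Now $p\in\R$ and $\bn=\pm1$, so that $\widehat f(\zeta,\eta)=f(u,v)/(e(\zeta)e(\eta))$. Put
\[
\kappa_N=\bn\sqrt r\,\widehat\varkappa_n=(\zeta-\eta)\,r\widehat B_n.
\]
Then $R_{N,k}=\mathsf P_k[\kappa_N,\,rw|e|^2]$, and it suffices to prove that $\kappa_N\to\kappa$.

By \eqref{CS} and \eqref{B local}, $\kappa_N$ is locally bounded. By \eqref{local op}, $\widehat\cD=\bn\sqrt r\,\partial+O(1)$. So \eqref{ODE1} gives
\[
\partial_\zeta\kappa_N=\widehat\cK_n-\widehat T_n+o(1),
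\]
and $\widehat T_n$ is locally bounded as well. Pass to a subsequence along which $\kappa_N\to\kappa_\infty$ and $\widehat T_n\to T$. We must show that $\kappa_\infty=\kappa$.

The limits are entire, and real on $\R^2$, and $\kappa_\infty$ is antisymmetric. Being a limit of kernels of rank at most one, $T$ has the form $f_1(\zeta)f_2(\eta)$. By \eqref{ODE1}, Lemma~\ref{Lem_H} and Proposition~\ref{Prop_K},
\begin{equation}\label{limit ODE}
\partial_\zeta\kappa_\infty=\cK-T,\qquad \mathsf H_\zeta T=0.
\end{equation}
Since $\partial_\zeta\partial_\eta\kappa_\infty$ is antisymmetric and $\cK$ is symmetric,
\begin{equation}\label{symmetrised}
f_1(\zeta)f_2'(\eta)+f_2'(\zeta)f_1(\eta)=(\partial_\zeta+\partial_\eta)\cK(\zeta,\eta).
\end{equation}
Finally, by \eqref{PD} the kernel $\kappa_\infty(\zeta,\bar\eta)/(\zeta-\bar\eta)$ is positive semi-definite. In particular,
\begin{equation}\label{positivity}
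\im\kappa_\infty(\zeta,\bar\zeta)\ge0\qquad\text{for }\im\zeta>0.
\end{equation}

\medskip
\noindent\textbf{Regime (A).} Here $\mathsf H=\mp1$, so $T=0$. Thus $\partial_\zeta\kappa_\infty=\cK=\partial_\zeta\kappa$. Both functions vanish at $\zeta=\eta$, so they are equal.

\medskip
\noindent\textbf{Regime (B).} The right side of \eqref{symmetrised} vanishes. Setting $\eta=\zeta$ gives $f_1f_2'=0$, so $T$ does not depend on $\eta$. By \eqref{limit ODE},
\[
\kappa_\infty(\zeta,\eta)=\kappa(\zeta,\eta)+U(\zeta)-U(\eta),\qquad U'''=2h_0U',
\]
for an entire function $U$ that is real on $\R$. We show that $U$ is constant.

Suppose first that $h_0\ge0$, so that $\kappa=0$. By \eqref{positivity}, $\im U\ge0$ in the upper half-plane. By the Herglotz representation, such an entire function is affine, so $\kappa_\infty=c(\zeta-\eta)$ with $c\ge0$. This kernel has rank at most two. Hence, along our subsequence,
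\[
R_{N,2}\to0,\qquad R_{N,1}\to4c\,(\im\zeta)^2w_0(\zeta).
\]
Let $X$ count the rescaled points in a bounded open set $\Omega$. The inequality $(\E X)^2\le\E X+\E[X(X-1)]$ gives, in the limit,
\[
2c\int_\Omega(\im\zeta)^2w_0\,dA\le1.
\]
The integral over all of $\C$ diverges, so $c=0$.

Suppose next that $h_0<0$. Up to a constant, $U(\zeta)=ce^{i\sigma\zeta}+\bar ce^{-i\sigma\zeta}$ with $c\in\C$. For real $x,y$ we have
\[
\frac{\kappa(x,y)}{x-y}=\int_{-\sigma}^\sigma\mathfrak m(|\omega|)e^{i\omega(x-y)}d\omega,\qquad \mathfrak m(\omega)=\int_\omega^\sigma\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\frac{d\xi}\xi,
\]
and
\[
\frac{e^{i\sigma x}-e^{i\sigma y}}{x-y}=i\int_0^\sigma e^{i\omega x}e^{i(\sigma-\omega)y}d\omega.
\]
Test the positive semi-definite kernel $\kappa_\infty(x,y)/(x-y)$ on a Schwartz function $f$, and write $\tilde f(\omega)=\int e^{i\omega x}f(x)\,dx$. This gives
\[
\int_{-\sigma}^\sigma\mathfrak m(|\omega|)\,|\tilde f(\omega)|^2d\omega+2\re\Big(ic\int_0^\sigma\tilde f(\omega)\overline{\tilde f(\omega-\sigma)}\,d\omega\Big)\ge0.
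\]
Fix $\omega\in(0,\sigma)$, and let $\tilde f$ be a linear combination of two translates of a narrow bump, centred at $\omega$ and at $\omega-\sigma$. Shrinking the bump, we obtain
\[
|c|^2\le\mathfrak m(\omega)\,\mathfrak m(\sigma-\omega).
\]
As $\omega\downarrow0$, the right side is $O(\omega\log(1/\omega))$. Therefore $c=0$.

\medskip
\noindent\textbf{Regime (C).} After a real translation we may assume that $d=0$. The right side of \eqref{symmetrised} is $-\varphi(\zeta)\varphi(\eta)$, which has rank one. The left side would have rank two if $f_1$ and $f_2'$ were linearly independent. Hence both are multiples of $\varphi$, and
\[
T(\zeta,\eta)=\varphi(\zeta)\big(\tfrac12\Phi(\eta)+c\big)\qquad\text{for some }c\in\R.
\]
An integration by parts in \eqref{kernels C} gives $\partial_\zeta\kappa=\cK-\frac12\varphi(\zeta)\Phi(\eta)$. By \eqref{limit ODE},
\begin{equation}\label{edge family}
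\kappa_\infty(\zeta,\eta)=\kappa(\zeta,\eta)+c\big(\Phi(\zeta)-\Phi(\eta)\big).
\end{equation}

We show that $c=0$ by looking far outside the droplet. Let $\beta(x)=2x$ if $g=\infty$, and $\beta(x)=2\sqrt{gx}$ otherwise. The explicit form of $\varphi$ and the Airy asymptotics \cite[(9.7.5)]{NIST} give the following as $x\to+\infty$:
\begin{gather*}
\varphi(x)>0,\qquad \beta(x)\varphi(x)\to0,\qquad \Phi(x)=O(\varphi(x)),\\
\sup_{|y|\le1}|\varphi(x+iy)|=O(\varphi(x)),\qquad \frac{\varphi(x+i\theta/\beta(x))}{\varphi(x)}\to e^{-i\theta},
\end{gather*}
the last limit being uniform for $\theta\in[0,2\pi]$. Take $\zeta=x+i\theta/\beta(x)$ with $\theta\in(0,2\pi)$. Then
\[
|\kappa(\zeta,\bar\zeta)|\le C\int_x^\infty\varphi(x')\Phi(x')\,dx'=O\big(\Phi(x)^2\big)=o\Big(\frac{\varphi(x)}{\beta(x)}\Big),
\]
whereas
\[
\im\Phi(\zeta)=-\re\int_0^{\theta/\beta(x)}\varphi(x+iy)\,dy=-\frac{\varphi(x)}{\beta(x)}\big(\sin\theta+o(1)\big).
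\]
By \eqref{positivity} and \eqref{edge family}, $c\sin\theta\le0$ for all $\theta\in(0,2\pi)$. Hence $c=0$.

\smallskip
In each regime every subsequential limit equals $\kappa$, which completes the proof of Theorem~\ref{Thm_regular}. \qed

\subsection{Proof of Corollary~\ref{Cor_explicit}}

Write $\Sigma=2n+a$ and $b=b_n$, so that $\Sigma\ge2b$. Solving $h=0$ shows that $\partial S$ consists of the points
\[
p=\frac{t\Sigma+2b\cos\theta}{2s}+ib\sin\theta.
\]
At such a point,
\begin{equation}\label{boundary}
r=\frac{\Sigma+2tb\cos\theta}s,\qquad \gamma^2=\frac{4b^2s\,(s^2\cos^2\theta+\sin^2\theta)}{\Sigma+2tb\cos\theta}.
\end{equation}
We also use that $s\asymp1-\tau$, that $s\sim1-\tau$ when $\tau\to1$, and that $1-t=s^2/(1+t)$.

(a) Here $r\asymp n$, the ratio $h/n$ tends to a negative limit, and $\gamma\le2\sqrt r$.

(b) By \eqref{boundary}, $r\ge\Sigma s/2\to\infty$ and $\gamma^2\ge2b^2s^3/\Sigma\ge2ns^3/3\to\infty$.

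(c) We have $p\sim nz/(2s)\asymp N^2$ and $r=2p+a^2/(4p)+o(1)$. Hence $\gamma=O(1/N)$ and
\[
h=2p(1-t)+\frac{a^2}{4p}-s\Sigma+o(1)\to\frac{mc^2}{2z}\big(z^2-2(2+\alpha)z+\alpha^2\big).
\]
The quadratic in the bracket equals $(z-\lambda_+)(z-\lambda_-)$.

(d), (e) At the vertices $r=(\Sigma\pm2tb)/s$ and $\gamma^2=4b^2s^3/(\Sigma\pm2tb)$. In (d) we have $b^2\sim(1+\alpha)n^2$ and $\Sigma\pm2tb\sim n\lambda_\pm$. In (e) we have $b\sim n$ and
\[
\Sigma-2tb=(\sqrt{n+a}-\sqrt n)^2+2b(1-t)\sim\frac{a^2}{4n}.
\]
In both cases $r\to\infty$, and $\gamma$ has the stated limit.

(f) At $p=0$ we have $r=a$ and $\gamma=t\sqrt a$, and $-h/(2\gamma)$ is exactly the ratio in the statement. If $\tau\sqrt a$ were bounded along a subsequence, then $\tau\to0$ and the ratio would tend to $+\infty$. Hence $\gamma\to\infty$. \qed

\section{Scaling limits at the hard edge}\label{Sec_origin}

The weights converge locally uniformly away from $0$. By \eqref{det pf}, Theorem~\ref{Thm_origin} follows once we show that $\cK_n\to\cK^{\rm o}$ and $\varkappa_n\to\kappa^{\rm o}$ locally uniformly in $\C^2$. Write $\epsilon=1-\tau^2$.

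\subsection{Proof of Theorem~\ref{Thm_origin}, the case $\lambda<\infty$}

Here $\epsilon\to0$. Let
\[
\ell_j(u)=\frac{j!}{\Gamma(j+a+1)}L_j^{(a)}\Big(\frac{\epsilon u}\tau\Big)=\sum_{i\le j}\frac{j!}{(j-i)!}\,\frac{(-\epsilon u/\tau)^i}{i!\,\Gamma(i+a+1)}.
\]
The series shows that $\ell_j(u)$ is bounded and that $\ell_j(u)-E(-j\epsilon u)\to0$, uniformly for $j<n$ and bounded $u$. By the definition of $\phi_j$ and by \eqref{M inverse},
\begin{align*}
\cK_n(u,v)&=\epsilon^{a+1}e^{\tau(u+v)}\sum_{j<n}\tau^{2j}\frac{\Gamma(j+a+1)}{j!}\,\ell_j(u)\ell_j(v),\\
\varkappa_n(u,v)&=2^{a-1}\epsilon^{a+1}e^{\tau(u+v)}\sum_{0\le l\le i<N}\tau^{2i+2l+1}\frac{\Gamma(i+1+\frac a2)}{\Gamma(i+\frac32)}\,\frac{\Gamma(l+\frac{a+1}2)}{l!}\\
&\hspace{4cm}\times\big[\ell_{2l}(u)\ell_{2i+1}(v)-\ell_{2i+1}(u)\ell_{2l}(v)\big].
\end{align*}
The three ratios of gamma functions are asymptotic to $j^a$, $i^{(a-1)/2}$ and $l^{(a-1)/2}$. They are bounded by constant multiples of the same powers of $j+1$, $i+1$ and $l+1$. Since $a_0>-1$, these powers are integrable at $0$. So the two expressions are Riemann sums that converge to the integrals \eqref{kernels O}, with $x=j\epsilon$ in the first and $(x,y)=(2i\epsilon,2l\epsilon)$ in the second. \qed

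\subsection{Proof of Theorem~\ref{Thm_origin}, the case $\lambda=\infty$}

Now $sn\to\infty$. The operator
\[
\mathcal J=2u\partial_u+(1-s)(a+1)-t(\cL+u)
\]
has locally bounded coefficients, and $\mathcal J\phi_j=2sj\,\phi_j$ by \eqref{eigen}. Applying $\mathcal J$ to \eqref{HH} shows that $\sum_jsj\,|\phi_j(u)|^2$ is locally bounded. Hence $\sum_{j\ge n}|\phi_j(u)|^2=O(1/(sn))$, and $\cK_n(u,v)\to E(uv)$.

Let $m=2$. By Proposition~\ref{Prop_bound} and \eqref{CS}, $\varkappa_n$ is locally bounded. By \eqref{ODE1}, so is $T_n$. Since $2sn\,T_n=\mathcal J_uT_n$, we get $T_n\to0$. Thus every subsequential limit of $\varkappa_n$ is an antisymmetric entire solution of
\[
\cD_u\varkappa(u,v)=E(uv).
\]

This solution is unique. Indeed, the Taylor coefficients of an entire solution of $\cD f=0$ satisfy $(j+1)(j+a_0+1)c_{j+1}=c_{j-1}$ for $j\ge0$, with $c_{-1}=0$. So these solutions form a space of dimension one. The difference of two antisymmetric solutions is then of the form $f(u)\tilde f(v)$. It vanishes on the diagonal, hence identically.

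We have shown that $\cK_n$ and $\varkappa_n$ converge to limits that depend only on $a_0$. It remains to identify them. Since $E(-xu)=O(e^{C\sqrt x})$, the integrals \eqref{kernels O} converge locally uniformly as $\lambda\to\infty$. By the case $\lambda<\infty$ and a diagonal argument, there is one sequence $\tau_N$ with $n\epsilon\to\infty$ along which the kernels converge to \eqref{kernels O} with $\lambda=\infty$. The same is then true for every such sequence. \qed

\end{document}
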